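\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title{The largest slabs of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take the points of the hypercube $[0,1]^d$ that lie between two parallel hyperplanes at distance $w$ from each other. Ball's cube slicing theorem gives the largest volume of such a slab to first order as $w$ goes to $0$. The optimal dimension-free bound is determined here for every $w$. In all dimensions $d\geq2$, the largest slab is orthogonal to a diagonal of a square face when $w\leq0.0715\ldots$, and to an explicit non-diagonal direction in a square face when $0.8441\ldots\leq w<1$. Between these widths the optimal bound is Gaussian. In all large enough dimensions, the exact maximum is found at every width.
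\end{abstract}
\maketitle

\section{Introduction}

No hyperplane meets $[0,1]^d$ in a set of $(d-1)$-dimensional volume greater than $\sqrt2$, a value attained orthogonally to a diagonal of a square face. This theorem of Keith Ball \cite{Ball} (see \cite{TT} for a recent proof and \cite{NT} for a survey) leaves open a question that goes back to Vitali Milman \cite{BK,KK}: which directions are extremal for the sections at a given distance from the center, and for the slabs of a given width? Far from the center, the largest sections are orthogonal to a diagonal of the hypercube \cite{MSZZ,Shallow}, and local results are available closer to it \cite{Konig,Local,Deep}. Franck Barthe and Alexander Koldobsky found the smallest centered slabs of width at most $3/4$ \cite{BK}. The largest slabs, which are the direct generalization of Ball's problem, appear to be known only in dimensions $2$ and $3$, by the work of Hermann K\"onig and Alexander Koldobsky \cite{KK}. Their description in dimension $4$ is conjectured in \cite{BDLM}.

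Here, a slab of width $w$ is the part of $[0,1]^d$ between two parallel hyperplanes at distance $w$ from each other. When $w\geq1$, it can be the whole hypercube. Denote
$$
G(w)=\sqrt{\frac6\pi}\int_0^we^{-3r^2/2}dr\quad\mbox{and}\quad
Q(w)=\begin{cases}
\sqrt2w-w^2/2&\mbox{if }0\leq w\leq1/\sqrt2,\\
(1+w^2)/2&\mbox{if }1/\sqrt2\leq w\leq1,\\
1&\mbox{if }w\geq1.
\end{cases}
$$
The first function is the limit, as $d$ grows, of the volume of the centered slab orthogonal to a diagonal. The second is the area of the largest slab of a square. The main result (Theorem \ref{main}) is that, in every dimension, a slab of width $w$ has volume at most
$$
\max\{G(w),Q(w)\}.
$$
This bound is optimal for each $w$. The two functions cross at $w_1=0.0715\ldots$ and at $w_2=0.8441\ldots$, and outside of $]w_1,w_2[$ the theorem identifies the largest slabs in every dimension. Moreover, there is an absolute constant $d_0$ such that, for all $d\geq d_0$ and all $w$, the maximum is attained either by a slab that comes from the square or by one orthogonal to a diagonal of $[0,1]^d$ (Theorem \ref{high}). This is the pattern predicted in \cite{BDLM} for $d=4$.

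Ball's theorem is not used in the proof, and is recovered by letting $w$ go to $0$. Combined with a result of Boris Rogozin \cite{Rogozin}, it bounds the density of a sum of independent random variables with bounded densities \cite{BC,RV}. In the same way, Theorem \ref{main} gives the optimal bound on the concentration of such a sum at every scale (Corollary \ref{conc}). A similar competition between the square and the Gaussian limit occurs for negative moments \cite{CKT}.

Volume formulae are collected in Section \ref{formulae}. They include a symmetry that exchanges the width of a slab with a coordinate of its normal vector. Comparisons with the Gaussian limit are established in Section \ref{gauss}. Thick slabs are treated in Section \ref{thick}, by means of a reflection that reduces a large coordinate without decreasing the volume, and the proof of the main result is completed in Section \ref{thin}. Large dimensions are the subject of Section \ref{large}. All the decimal constants come from evaluating elementary functions and $G$ at explicit points.

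\section{Volume formulae for slabs of the hypercube}\label{formulae}

Let $U,U_1,U_2,\ldots$ be uniform on $[-1,1]$ and let $N$ be a centered Gaussian variable of variance $1/3$, all independent. Denote by $\A$ the set of the non-increasing sequences $a=(a_1,a_2,\ldots)$ of non-negative numbers whose squares sum to at most $1$. Let $a_0\geq0$ be such that $\sum_{i\geq0}a_i^2=1$ and put
$$
S_a=a_0N+\sum_{i\geq1}a_iU_i,\qquad V_a(w)=\PP(|S_a|\leq w),\qquad H_a(x)=\E|S_a+x|.
$$
Up to the symmetries of the hypercube, a unit vector of $\mathbb{R}^d$ is an element $a$ of $\A$, and $V_a(w)$ is the volume of the centered slab of width $w$ orthogonal to it. The density of $S_a$ is even and log-concave. Hence $V_a$ is concave, and translating a centered slab does not increase its volume. Only centered slabs are considered from now on. The function $H_a$ is even and, when $x\geq0$,
$$
H_a'(x)=V_a(x)\quad\mbox{and}\quad H_a(x)-x=\E(|S_a|-x)_+.
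$$
For the zero sequence, $V_0=G$ and $H_0(x)=xG(x)+G'(x)/3$. Gauss's inequality for unimodal distributions and Chernoff's bound give
\begin{equation}\label{classical}
V_a(x)\geq x\mbox{ if }0\leq x\leq2/3,\qquad V_a(x)\geq1-2e^{-3x^2/2}\mbox{ if }x\geq0.
\end{equation}

Write $\sinc r=(\sin r)/r$ and $q(r)=1-e^{r^2/6}\sinc r$. The characteristic function of $S_a$ is
$$
\phi_a(u)=e^{-u^2/6}\prod_{i\geq1}(1-q(a_iu)),
$$
and by Fourier inversion,
\begin{equation}\label{fourier}
V_a(w)=\frac2\pi\int_0^\infty\frac{\sin(wu)}{u}\phi_a(u)du,\qquad
H_a(x)=\frac2\pi\int_0^\infty\frac{1-\cos(xu)\phi_a(u)}{u^2}du.
\end{equation}
The set $\A$ is compact for termwise convergence. As $q(r)=O(r^4)$ near $0$ and $a_i^2\leq1/i$, the law of $S_a$ depends continuously on $a$. Therefore $V_a(w)$ and $H_a(x)$ are jointly continuous. The finitely supported sequences with $a_0=0$ are dense in $\A$, and so are those with $a_0>0$.

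Given $\alpha$ in $]0,1[$ and $b$ in $\A$, the notation
\begin{equation}\label{xy}
\beta=\sqrt{1-\alpha^2},\qquad x=\frac{\alpha-w}{\beta},\qquad y=\frac{\alpha+w}{\beta}
\end{equation}
will be used, and $(\alpha;b)$ stands for the sequence obtained by sorting $\alpha,\beta b_1,\beta b_2,\ldots$ Any $a$ such that $0<a_1<1$ is of this form with $\alpha=a_1$. When $w\leq1$, both $x$ and $y$ are increasing functions of $\alpha$.

\begin{prop}\label{split}
If $a=(\alpha;b)$, then
\begin{equation}\label{split1}
V_a(w)=\frac{\beta}{2\alpha}\bigl(H_b(y)-H_b(x)\bigr)\leq\frac w\alpha.
\end{equation}
If in addition $w\leq1$, then
\begin{equation}\label{split2}
\frac{2\alpha}{\beta}\left(V_a(w)-\frac{1+w^2}{2}\right)=\bigl(H_b(y)-y\bigr)-H_b(x)+w\sqrt{x^2+1-w^2}.
\end{equation}
\end{prop}
\begin{proof}
By symmetry, $V_a(w)=\E\sign(w+\alpha U+\beta S_b)$. Integrating with respect to $U$ gives the equality in (\ref{split1}), and the inequality holds because $H_b$ is $1$-Lipschitz. Then (\ref{split2}) follows from $(1-\alpha w)^2=(\alpha-w)^2+\beta^2(1-w^2)$.
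\end{proof}

A slab of $[0,1]^d$ is a projection of a central section of $[0,1]^{d+1}$. The volume of that section is
$$
\sigma(a,w)=\frac{\sqrt{1+w^2}}{w}V_a(w).
$$

\begin{prop}\label{exchange}
The function $\sigma(0,\cdot)$ is strictly decreasing. Moreover, assume that $a_1>w$ and put $\rho^2=1+w^2-a_1^2$. Let $a^*$ be obtained by sorting $w/\rho,a_2/\rho,a_3/\rho,\ldots$ and let $w^*=a_1/\rho$. Then $a^*\in\A$, $a_1^*\leq w^*$, $w<w^*$, and
$$
\sigma(a,w)=\sigma(a^*,w^*).
$$
\end{prop}
\begin{proof}
The derivative of $\sigma(0,\cdot)$ has the sign of $w(1+w^2)G'(w)-G(w)$. This vanishes at $0$ and has derivative $-3w^4G'(w)$. Next, $V_a(w)/(2w)$ is the density of $S_a+wU$ at $0$. Since that variable has the same law as $\rho S_{a^*}+a_1U$, one obtains $V_a(w)/w=V_{a^*}(w^*)/a_1$, which is the desired equality. The other assertions are immediate.
\end{proof}

\begin{prop}[see \cite{KK}]\label{square}
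Let $0<w<1$. Among the sequences such that $a_1^2+a_2^2=1$, the maximum of $V_a(w)$ is $Q(w)$. It is only attained at the sequence $a^w$ for which $a_1+a_2=\min\{\sqrt2,1/w\}$.
\end{prop}
\begin{proof}
If $a_1-a_2\geq w$, then $V_a(w)=w/a_1$, which is largest when $a_1-a_2=w$. If $a_1-a_2\leq w$, then $s=a_1+a_2$ ranges over $[\sqrt{2-w^2},\sqrt2]$ and
$$
V_a(w)=1-\frac{(s-w)^2}{2(s^2-1)}.
$$
The derivative of this expression with respect to $s$ has the sign of $1-sw$.
\end{proof}

On $[0,1]$, the function $G-Q$ is continuously differentiable, first strictly convex and then strictly concave. It vanishes at $0$ with a negative derivative, is positive at $1/2$, and is negative at $1$. It therefore has exactly two zeros $w_1<w_2$ in $]0,1[$, and is positive between them. They satisfy
$$
0.0715<w_1<0.0716\quad\mbox{and}\quad0.8441<w_2<0.8442.
$$

\section{Comparing with the Gaussian limit}\label{gauss}

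Let $W$ have density $\frac{15}{16}(1-r^2)^2$ on $[-1,1]$ and be independent of the other variables. A direct calculation shows that
\begin{equation}\label{qprime}
q'(r)=\frac{r^3}{45}e^{r^2/6}\,\E\cos(rW).
\end{equation}
The proof of the following estimate is deferred to the end of the section.

\begin{prop}\label{estimate}
Let $\theta$ be $1/4$ or $1/3$, and assume that $0<a_1^2\leq\theta$. Denote $\kappa=0.093\,\theta$ and $p=\sum_{i\geq1}a_i^4$. Then for all $u>0$,
$$
\left|\phi_0(u)-\phi_a(u)-\frac{pu^4}{180}\phi_0(u)\right|\leq\frac{\kappa pu^6}{180}\phi_0(u)+\tau(u),
$$
where $\tau$ is non-negative, vanishes on $[0,\pi]$, and satisfies
$$
\int_0^\infty\frac{\tau(u)}{u}du\leq p\,\delta(a_1^{-2})\quad\mbox{with}\quad
\delta(k)=\frac{3k}{\pi^2}e^{-\pi^2k/6}+\frac{1}{\pi^{k+1}}\int_0^\pi\sin^kr\,dr.
$$
\end{prop}

\begin{lem}\label{small}
Let $a$ be a non-zero element of $\A$.
\begin{enumerate}
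\item[(i)] Assume that $a_1\leq w\leq w_2$. If $a_1\leq1/2$, or if $a_1\leq1/\sqrt3$ and $w\leq0.725$, then $V_a(w)<G(w)$.
\item[(ii)] If $a_1\leq1/2$ and $w\geq w_2$, then $V_a(w)<G(w)+0.06(w-w_2)$.
\item[(iii)] If $a_1\leq1/2$ and $|x|\leq2/5$, then $H_a(x)>H_0(x)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\nu$ be the probability measure with density $u^4\phi_0(u)/C$ on $]0,+\infty[$, where $C=27\sqrt{3\pi/2}$. Its mean is $216/C<3.69$, its second moment is $15$, and
\begin{gather*}
\int\cos(wu)d\nu=(1-6w^2+3w^4)e^{-3w^2/2},\\
\mu(w):=\int\frac{\sin(wu)}{u}d\nu=w(1-w^2)e^{-3w^2/2}.
\end{gather*}
Put $c=C/(90\pi)<0.21$ and $\varepsilon=180\,\delta/C$. Then $\varepsilon(3)<0.063$, $\varepsilon(4)<0.018$, and $k\varepsilon(k)$ is decreasing for $k\geq3$. By (\ref{fourier}) and Proposition \ref{estimate},
$$
\frac{G(w)-V_a(w)}{cp}\geq\mu(w)-\eta,\quad\mbox{where}\quad\eta=\kappa\int u|\sin(wu)|d\nu+\varepsilon(a_1^{-2}).
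$$
The last integral is at most $\min\{15w,3.69\}$. If $w\geq0.68$, then $\int\cos(2wu)d\nu\geq0$, so that $\int\sin^2(wu)d\nu\leq1/2$ and the integral is at most $\sqrt{15/2}$ by the Cauchy--Schwarz inequality. As $\mu$ is log-concave on $]0,1[$, its minimum on an interval is attained at an endpoint. One obtains the following bounds.
$$
\begin{array}{llll}
\mbox{range of }w&\mbox{bound on }a_1&\mu(w)\mbox{ exceeds}&\eta\mbox{ is below}\\
\hline
{]0,0.2]}&w&0.9w&0.47w+w^2\\
{[0.2,0.68]}&1/\sqrt3&0.180&0.178\\
{[0.68,0.725]}&1/\sqrt3&0.156&0.148\\
{[0.68,w_2]}&1/2&0.083&0.082
\end{array}
$$
This proves (i). The last bound on $\eta$ remains valid when $w\geq w_2$, and (ii) follows because $|\mu'|\leq1$ and $cp\leq c/4<0.06$. Finally, under the assumptions of (iii),
$$
\frac{H_a(x)-H_0(x)}{cp}\geq\int\frac{\cos(xu)}{u^2}d\nu-\kappa-\varepsilon(4)\geq\frac{1-3x^2}{9}e^{-3x^2/2}-0.042>0.\qedhere
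$$
\end{proof}

The next lemma is a case of the classical variation diminishing property of the Gaussian kernel. It relies on the fact that, for a bounded odd function $\Delta$,
\begin{equation}\label{sinh}
\E\Delta(w+\beta N)=\sqrt{\frac{2}{\pi s^2}}\,e^{-w^2/(2s^2)}\int_0^\infty\Delta(r)e^{-r^2/(2s^2)}\sinh\!\left(\frac{wr}{s^2}\right)dr,
\end{equation}
where $s^2=\beta^2/3$.

\begin{lem}\label{crossing}
If $0<w<w'$ and $V_{(\alpha;0)}(w')\leq G(w')$, then $V_{(\alpha;0)}(w)<G(w)$.
\end{lem}
\begin{proof}
The difference $V_{(\alpha;0)}(w)-G(w)$ is given by (\ref{sinh}), with
$$
\Delta(r)=\min\{r/\alpha,1\}-G(r/\alpha)\quad\mbox{for }r\geq0.
$$
This function is convex on $[0,\alpha]$ and positive afterwards. It changes sign once on $]0,+\infty[$, from negative to positive, say at $r_0$. The ratio $\sinh(wr/s^2)/\sinh(w'r/s^2)$ is strictly decreasing in $r$. Hence, the integral in (\ref{sinh}) at $w$ is less than the value of this ratio at $r_0$ times the integral at $w'$.
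\end{proof}

In contrast with Lemma \ref{small}, the following comparison holds on the whole of $\A$.

\begin{lem}\label{H}
For every $b$ in $\A$,
\begin{enumerate}
\item[(i)] $H_b(x)\leq H_0(x)$ when $x\geq\sqrt2$, and
\item[(ii)] $H_b(x)\geq H_0(x)$ when $|x|\leq2/5$.
\end{enumerate}
\end{lem}
\begin{proof}
One can assume that $x\geq0$ and, by density, that $b$ is finitely supported with $b_0>0$. The terms of $b$ will be decreased to $0$ one at a time, starting from the last, while $b_0$ increases accordingly. By (\ref{fourier}) and (\ref{qprime}),
\begin{equation}\label{derivative}
\frac{\partial H_b(x)}{\partial b_i}=-\frac{2b_i^3}{45}g''(x),
\end{equation}
where $g$ is the density of the variable obtained from $S_b$ by replacing $U_i$ with $W$. Comparisons of this kind go back to \cite{LO}.

The function $f=-g'$ is log-concave on $]0,+\infty[$. Indeed, this is true for the density of $b_iW$. Adding a variable $tU$ replaces the odd function $f$ by
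$$
r\mapsto\frac{1}{2t}\int_{|r-t|}^{r+t}f(z)dz\qquad(r>0).
$$
As the set of the pairs $(r,z)$ such that $|r-t|\leq z\leq r+t$ is convex, log-concavity is preserved by Pr\'ekopa's theorem \cite{Prekopa}. The Gaussian summand is a limit of sums of such variables.

Suppose that $g''(x)<0$. Then $f$ is non-decreasing on $[0,x]$. The function $r(r^2-x^2/2)$ has integral $0$ on $[0,x]$ and changes sign once, from negative to positive. Therefore,
$$
0<\int_0^\infty r\left(r^2-\frac{x^2}{2}\right)f(r)dr=\frac32\int_{-\infty}^\infty r^2g(r)dr-\frac{x^2}{4}\leq\frac12-\frac{x^2}{4}.
$$
Thus (\ref{derivative}) is non-positive when $x\geq\sqrt2$, which proves (i).

Now let $x\leq2/5$. By Lemma \ref{small}(iii), one can assume that $\alpha=b_1$ exceeds $1/2$. If $i\geq2$, then $2\alpha g''(x)=h'(x+\alpha)-h'(x-\alpha)$, where $h$ is the density left when the summand $\alpha U_1$ is removed. As $h$ is even and unimodal, $g''(x)\leq0$. Hence $H_b(x)\geq H_{(\alpha;0)}(x)$, and it remains to treat $b=(\alpha;0)$.

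If $\alpha\leq0.72$, then $s=\beta/\sqrt3>2/5$. By (\ref{sinh}), the function $f$ that corresponds to $i=1$ is the product of $re^{-r^2/(2s^2)}$ with a positive increasing function of $r$. It is therefore increasing on $[0,s]$. So (\ref{derivative}) stays non-negative as $\alpha$ decreases to $0$, as desired.

Assume that $\alpha\geq0.72$. Since $2\alpha\E|\alpha U+z|=\alpha^2+z^2-(|z|-\alpha)_+^2$ for every real $z$, and since $H_0(2/5)<0.56701$,
$$
2\alpha\bigl(H_b(2/5)-H_0(2/5)\bigr)>\frac23(\alpha-0.8505)^2+0.011-T(\alpha),
$$
where $T(\alpha)=\E(|\beta N+2/5|-\alpha)_+^2$ is a decreasing function of $\alpha$. Explicitly,
$$
T(\alpha)=s^2\sum_{z=(\alpha\pm2/5)/s}\Bigl((1+z^2)(1-\Phi(z))-z\Phi'(z)\Bigr),
$$
with $\Phi$ the standard normal distribution function. The values
$$
T(0.72)<0.019,\qquad T(0.74)<0.0151,\qquad T(0.77)<0.011
$$
show that $H_b(2/5)>H_0(2/5)$ when $\alpha$ is in $[0.72,0.74]$, $[0.74,0.77]$, and $[0.77,1[$, respectively. As $H_b-H_0$ vanishes at infinity, its derivative $V_b-G$ is negative at some point beyond $2/5$. By Lemma \ref{crossing}, it is negative on $]0,2/5]$, and (ii) follows.
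\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Let us first check that, on $[0,\pi]$,
\begin{equation}\label{q}
1-e^{-r^4/180}\leq q(r)\leq\frac{r^4}{180}(1+0.093r^2).
\end{equation}
The lower bound holds because all the terms of the series $\log\sinc r=-r^2/6-r^4/180-\cdots$ are negative. For the upper bound, note that on $[0,\pi]$,
$$
\E\cos(rW)\leq1-\frac{r^2}{14}+\frac{r^4}{504}\leq e^{-r^2/14},
$$
since $(e^{-z}-1+z)/z^2$ is decreasing and exceeds $7/18$ at $z=\pi^2/14$. By (\ref{qprime}), the ratio $180q(r)/r^4$ is then at most $\int_0^14z^3e^{2r^2z^2/21}dz$. This is a convex function of $r^2$, equal to $1$ at $r=0$ and less than $1.916$ at $r=\pi$, which gives (\ref{q}).

Put $\ell=pu^4/180$. As $p\leq\theta$ and $\sqrt{\theta/720}\leq\kappa$,
\begin{equation}\label{ell}
1-e^{-\ell}\geq\frac{\ell}{1+\ell}\geq\ell-\frac{\ell^{3/2}}{2}\geq\ell(1-\kappa u^2).
\end{equation}
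Define
$$
\tau(u)=\sum_{i\geq1,\ a_iu>\pi}\left(\phi_0(u)+a_i^2|\sinc(a_iu)|^{1/a_i^2}\right).
$$
If $a_1u\leq\pi$, then each $q(a_iu)$ is in $[0,1]$. By (\ref{q}), the number $1-\phi_a(u)/\phi_0(u)$ lies between $1-e^{-\ell}$ and $\ell(1+\kappa u^2)$, and (\ref{ell}) gives the desired bound. If $a_1u>\pi$, then $|\phi_a(u)|\leq\tau(u)$ by the inequality between the arithmetic and geometric means, with the weights $a_0^2,a_1^2,\ldots$ as in \cite{Ball}. It suffices in this case to check that $|1-\ell|\leq\kappa u^2\ell$. This follows from (\ref{ell}) when $\ell\geq1$, and otherwise from $\ell\geq\pi^4/180>0.54$ and $\kappa u^2>0.9$.

Finally, with $k=a_i^{-2}$, the $i$-th term of $\tau$ contributes
$$
\int_{\pi\sqrt k}^\infty e^{-u^2/6}\frac{du}{u}+\frac1k\int_\pi^\infty\frac{|\sin r|^k}{r^{k+1}}dr\leq\frac{\delta(k)}{k^2}
$$
to the integral. Here, $1/u\leq u/(\pi^2k)$ is used in the first term. In the second, $|\sin r|^k$ is replaced by its mean. This is allowed by Chebyshev's integral inequality: on each interval $[j\pi,(j+1)\pi]$, the function $|\sin r|^k$ decreases away from the midpoint, while the symmetrization of $r^{-k-1}$ increases. As $\delta$ is decreasing on $[3,+\infty[$, summing over $i$ completes the proof.
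\end{proof}

\section{Thick slabs of the hypercube}\label{thick}

Widths of at least $w_2$ are considered in this section, starting with the case when no term of $a$ exceeds the width.

\begin{lem}\label{slope}
Assume that $w\geq w_2$.
\begin{enumerate}
\item[(i)] If $a_1\leq w_2$, then $V_a(w)\leq G(w_2)+0.603(w-w_2)$.
\item[(ii)] If $a_1\leq w<1$, then $V_a(w)<Q(w)$, unless $a=0$ and $w=w_2$.
\end{enumerate}
\end{lem}
\begin{proof}
Let us first show that
\begin{equation}\label{claim}
V_{(\alpha;b)}(w)<Q(w)\quad\mbox{when }w_2\leq w<1,\ \alpha\geq1/2,\mbox{ and }|x|\leq2/5.
\end{equation}
In this case $y>1.55$, and by Lemma \ref{H},
\begin{gather*}
H_b(y)-y\leq H_0(1.55)-1.55<0.0013,\\
H_b(x)\geq H_0(x)\geq\sqrt{\frac6\pi}\left(\frac13+\frac{x^2}{2}-\frac{x^4}{8}\right).
\end{gather*}
Moreover, $w^2(x^2+1-w^2)$ is a decreasing function of $w$ on $[0.844,1]$. Hence (\ref{claim}) follows from (\ref{split2}) and from the fact that, when $0\leq z\leq0.16$,
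\begin{multline*}
(0.4593+0.6909z-0.1728z^2)^2-0.844^2(z+1-0.844^2)\\
\geq0.006-0.078z+0.28z^2>0.
\end{multline*}

If $a_1\leq1/2$, then (i) follows from Lemma \ref{small}(ii), as $G$ is concave and $G'(w_2)<0.48$. Assume that $a=(\alpha;b)$ with $\alpha=a_1$ in $[1/2,w_2]$. At the width $w_2$ one has $-2/5\leq x\leq0$, so that $V_a(w_2)<G(w_2)$ by (\ref{claim}). By (\ref{split1}) and (\ref{classical}),
$$
V_a'(w_2)=\frac{V_b(y)-V_b(|x|)}{2\alpha}\leq\frac{1-|x|}{2\alpha}=\frac{\alpha+\beta-w_2}{(\alpha+\beta)^2-1}.
$$
The right-hand side decreases with $\alpha+\beta$, which is at least $1.366$. It is therefore below $0.603$, and (i) follows from the concavity of $V_a$.

When $a_1\leq w_2$, this also proves (ii), since $Q'>0.603$ on $[w_2,1[$ and since the inequalities obtained at $w_2$ are strict for $a\neq0$. When $w_2\leq\alpha=a_1\leq w$, one has $x^2\leq(1-\alpha)/(1+\alpha)<0.09$ and (\ref{claim}) applies.
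\end{proof}

Apart from its first term, the right-hand side of (\ref{split2}) is an even function of $x$. This makes it possible to reflect a coordinate across the width.

\begin{lem}\label{reflection}
Assume that $0<w<\alpha<1$ and that $V_{(\alpha;b)}(w)\geq(1+w^2)/2$. Then there exists $\alpha'$ in $]0,w[$ such that
$$
V_{(\alpha';b)}(w)\geq V_{(\alpha;b)}(w).
$$
If equality holds, then both sides are equal to $(1+w^2)/2$ and $\beta'|S_b|\leq w+\alpha'$ almost surely, where $\beta'=\sqrt{1-\alpha'^2}$.
\end{lem}
\begin{proof}
The right-hand side of (\ref{split2}) can be written as
$$
-\int_x^y\PP(|S_b|>r)dr+\left(w\sqrt{x^2+1-w^2}-x\right).
$$
The bracket is negative when $x>w$. When $x=w$, it vanishes and the integral is positive, because the support of $S_b$ contains $[-1,1]$. Hence $0<x<w$.

As $\alpha'$ goes from $0$ to $w$, the ratio $(\alpha'-w)/\beta'$ goes from $-w$ to $0$. Pick $\alpha'$ so that it equals $-x$, and note that $y'=(\alpha'+w)/\beta'$ is less than $y$. By (\ref{split2}),
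$$
\frac{2\alpha'}{\beta'}\!\left(V_{(\alpha';b)}(w)-\frac{1+w^2}{2}\right)=\frac{2\alpha}{\beta}\!\left(V_{(\alpha;b)}(w)-\frac{1+w^2}{2}\right)+\int_{y'}^y\PP(|S_b|>r)dr.
$$
Both terms on the right are non-negative and $\alpha'/\beta'<\alpha/\beta$. The inequality follows, and equality forces both terms to vanish.
\end{proof}

\begin{thm}\label{thickthm}
If $w_2\leq w<1$, then $V_a(w)\leq Q(w)$ for all $a$ in $\A$. Equality holds only when $a=a^w$, or when $a=0$ and $w=w_2$.
\end{thm}
\begin{proof}
The maximum of $V_a(w)$ over $\A$ is attained, and is at least $V_{a^w}(w)=Q(w)$. By Lemma \ref{slope}(ii), the non-zero maximizers satisfy $a_1>w$, and they form a non-empty compact set. Pick one for which $1-a_1^2-a_2^2$ is largest. Since $w<Q(w)$, its first term is not $1$, and it can be written as $(\alpha;b)$ with $\alpha=a_1$.

Equality must hold in Lemma \ref{reflection}. Hence the maximum is $Q(w)$, and $(\alpha';b)$ is another non-zero maximizer. Its largest term exceeds $w$ and is therefore $\beta'b_1$. As $\beta'(b_1+b_2)\leq w+\alpha'$, its second largest term is $\alpha'$. By the choice of $a$,
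$$
\beta'^2(1-b_1^2)\leq\beta^2(1-b_1^2).
$$
Since $\beta'>\beta$, this forces $b_1=1$. Every non-zero maximizer thus satisfies $a_1^2+a_2^2=1$, and Proposition \ref{square} concludes the proof.
\end{proof}

\section{Thin slabs of the hypercube}\label{thin}

By Theorem \ref{thickthm} and Lemma \ref{crossing}, $V_{(\alpha;0)}<G$ on $]0,w_2]$ for every $\alpha$ in $]0,1[$. Together with (\ref{split1}) and Lemma \ref{H}, this shows that
\begin{equation}\label{dominated}
V_{(\alpha;b)}(w)<G(w)\quad\mbox{when }w\leq w_2,\ |x|\leq2/5,\mbox{ and }y\geq\sqrt2.
\end{equation}

\begin{lem}\label{below}
If $0<a_1\leq w\leq w_2$, then $V_a(w)<G(w)$.
\end{lem}
\begin{proof}
Let $\alpha=a_1$. By Lemma \ref{small}(i), one can assume that $\alpha\geq1/\sqrt3$, or that $\alpha\geq1/2$ and $w\geq0.725$. In both cases $y\geq\sqrt2$ and $|x|\leq(2w_2-1)/\sqrt3<2/5$, so that (\ref{dominated}) applies.
\end{proof}

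\begin{lem}\label{above}
If $3/5\leq w<w_2$ and $a_1>w$, then $V_a(w)<G(w)$.
\end{lem}
\begin{proof}
Assume for contradiction that $V_a(w)\geq G(w)$. As $G(w)>w$, one has $a_1<1$. Write $a=(\alpha;b)$ with $\alpha=a_1$. Then $y\geq3/2$ and, by (\ref{dominated}), $x>2/5$. The width $w'=\min\{w_2,\alpha-2\beta/5\}$ is therefore greater than $w$. By Theorem \ref{thickthm} or by (\ref{dominated}), $V_a(w')\leq G(w')$.

At any width $t$ in $[w,w']$, one has $x\geq2/5$ and $y=x+2t/\beta\geq1.9$. Moreover, $1/\alpha\geq G(w)/w$ by (\ref{split1}). Hence, by (\ref{classical}),
$$
V_a'(t)=\frac{V_b(x)+V_b(y)}{2\alpha}\geq\frac{0.4+0.99}{2\alpha}\geq0.695\frac{G(w)}{w}.
$$
The ratio $wG'(w)/G(w)$ is decreasing in $w$, and is below $0.69$ at $3/5$. Therefore $V_a'(t)>G'(w)\geq G'(t)$, and $V_a(w')>G(w')$, a contradiction.
\end{proof}

The next lemma deals with a neighborhood of Ball's direction. It uses the representation of uniform variables by random unit vectors of $\mathbb{R}^3$, as do \cite{KR} and the proof of the stability of Ball's theorem in \cite{CNT}.

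\begin{lem}\label{near}
Denote $v=1-a_1^2-a_2^2$ and assume that $v+w^2\leq0.203(1-v)$. If $0<w\leq1/10$, then $V_a(w)\leq Q(w)$, with equality only when $a=a^w$. If $w\geq1/10$, then $V_a(w)<G(w)$.
\end{lem}
\begin{proof}
Put $\omega=(v+w^2)/(1-v)$. Let us show that
\begin{equation}\label{nearbound}
\frac{V_a(w)}{w}\leq\frac{\sqrt2}{\sqrt{1-v}}-\frac{\sqrt{w^2+2v/3}}{2(1-v)}+\frac{v(v+2w^2)}{5(1-v)^{5/2}}.
\end{equation}
By approximation with $a_1$ and $a_2$ fixed, one can assume that $a$ is a unit vector of $\mathbb{R}^d$. Let $\xi,\xi_3,\ldots,\xi_d$ be independent and uniform on $\mathbb{S}^2$, and let $R=\|w\xi+a_3\xi_3+\cdots+a_d\xi_d\|$. Since a coordinate of $\xi$ is uniform on $[-1,1]$, the variable $wU+\sum_{i\geq3}a_iU_i$ has the law of $RU$. Put $r=R/\sqrt{1-v}$. Computing the density of $S_a+wU$ at $0$ conditionally on $R$, one obtains from Proposition \ref{square} that
$$
\frac{V_a(w)}{w}\leq\frac{1}{\sqrt{1-v}}\,\E\frac{Q(r)}{r}.
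$$
As $Q(r)/r$ is non-increasing,
$$
\frac{Q(r)}{r}\leq\sqrt2-\frac r2+\frac12\left(r-\frac{1}{\sqrt2}\right)_{\!+}\leq\sqrt2-\frac r2+\frac{3}{10}(r^2-\omega)^2.
$$
Indeed, if $z=r-1/\sqrt2$ is positive, then $(r^2-\omega)^2\geq(0.297+\sqrt2z)^2\geq5z/3$. Now $\E r^2=\omega$, and the variance of $R^2$ is
$$
\frac23\Bigl((v+w^2)^2-w^4-\sum_{i\geq3}a_i^4\Bigr)\leq\frac23v(v+2w^2).
$$
For a vector $X$ of $\mathbb{R}^3$ and $t>0$, with $m\leq M$ denoting the two numbers $\|X\|$ and $t$,
$$
\E\|X+t\xi\|=M+\frac{m^2}{3M}\geq\sqrt{\|X\|^2+2t^2/3}.
$$
By induction and Jensen's inequality, $\E R\geq\sqrt{w^2+2v/3}$. This proves (\ref{nearbound}).

Assume that $w\leq1/10$. Using $v<0.169$ and $\sqrt{1-v}\leq1-v/2-v^2/8$, one deduces from (\ref{nearbound}) that $(1-v)(V_a(w)-Q(w))/w$ is at most
$$
v\left(\frac{1}{\sqrt2}-\frac{\sqrt2v}{8}+0.265(v+0.02)-\frac{1}{3(\sqrt{w^2+2v/3}+w)}\right)\leq v(0.73-0.74).
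$$
This is negative unless $v=0$, in which case Proposition \ref{square} applies.

Assume that $w\geq1/10$, so that $0.01\leq w^2\leq\omega\leq0.203$. By Proposition \ref{exchange},
$$
\sigma(0,w)\geq\sigma(0,\sqrt\omega)\geq\sqrt{1+\omega}\sqrt{\frac6\pi}\left(1-\frac\omega2\right).
$$
Since $1+w^2=(1-v)(1+\omega)$, it follows from (\ref{nearbound}) that
$$
\frac{\sigma(a,w)-\sigma(0,w)}{\sqrt{1+\omega}}\leq\sqrt2-\sqrt{\frac\omega6}+\frac{\omega^2}{5}-\sqrt{\frac6\pi}\left(1-\frac\omega2\right).
$$
The right-hand side is convex in $\omega$, and is below $-0.001$ at $0.01$ and at $0.203$.
\end{proof}

The main result can now be proven.

\begin{thm}\label{main}
If $0<w<1$, then for every $a$ in $\A$,
$$
V_a(w)\leq\max\{G(w),Q(w)\},
$$
and equality is only possible when $a=0$ or $a=a^w$. In particular, the following holds for the centered slabs of width $w$ of $[0,1]^d$, where $d\geq2$.
\begin{enumerate}
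\item[(i)] If $w\leq w_1$, then their volume is at most $\sqrt2w-w^2/2$, with equality exactly when the slab is orthogonal to a diagonal of a square face.
\item[(ii)] If $w_1<w<w_2$, then their volume is less than $G(w)$, and no smaller bound is valid in all dimensions.
\item[(iii)] If $w\geq w_2$, then their volume is at most $(1+w^2)/2$, with equality exactly when, up to the symmetries of the hypercube, the slab is orthogonal to
$$
\left(1+\sqrt{2w^2-1},\,1-\sqrt{2w^2-1},\,0,\ldots,0\right).
$$
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thickthm} and Lemmas \ref{below} and \ref{above}, one can assume that $w\leq3/5$ and $a_1>w$. Suppose that $V_a(w)\geq G(w)$, as there is nothing to prove otherwise. With the notation of Proposition \ref{exchange},
\begin{equation}\label{big}
\sigma(a^*,w^*)\geq\sigma(0,w)\geq\sigma(0,3/5)>1.363.
\end{equation}
As $V_{a^*}\leq1$, this implies that $w^*<1.08$. As $\sigma(0,w)>\sigma(0,w^*)$, it also implies, by Lemma \ref{below}, that $w^*>w_2$. If $a_1^*$ were at most $w_2$, Lemma \ref{slope}(i) would give
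$$
\sigma(a^*,w^*)\leq0.348\sqrt{1+(w^*)^{-2}}+0.603\sqrt{1+(w^*)^2}.
$$
This convex function of $w^*$ is below $1.362$ at $0.84$ and at $1.08$, which contradicts (\ref{big}). Hence $\max\{w,a_2\}>w_2\rho$. However,
$$
\frac{w^2}{\rho^2}=\frac{w^2(1+(w^*)^2)}{1+w^2}<0.58<w_2^2.
$$
Therefore $a_2>w_2\rho$. With $v=1-a_1^2-a_2^2$, one has $\rho^2=a_2^2+v+w^2$ and
$$
v+w^2<(w_2^{-2}-1)a_2^2\leq0.203(1-v).
$$
By Lemma \ref{near}, $w<1/10$ and $V_a(w)\leq Q(w)$, with equality only when $a=a^w$.

The three assertions follow. The bound in (ii) is optimal because the unit vectors along the diagonals of $[0,1]^d$ converge to $0$ in $\A$ as $d$ grows.
\end{proof}

\begin{cor}\label{conc}
Let $X_1,\ldots,X_d$ be independent real random variables whose densities are bounded by $M_1,\ldots,M_d$, and let $M=(M_1^{-2}+\cdots+M_d^{-2})^{-1/2}$. For every interval $I$ of length $\lambda>0$,
$$
\PP(X_1+\cdots+X_d\in I)\leq\max\{G(M\lambda),Q(M\lambda)\}.
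$$
This bound is optimal for all values of $M$ and $\lambda$.
\end{cor}
\begin{proof}
Rogozin's theorem \cite{Rogozin} (see also \cite{JL}) states that, given upper bounds on the densities of independent summands, the supremum of the density of their sum is largest when each summand is uniform on an interval and attains its bound. Apply it to $X_1,\ldots,X_d$ and $\lambda U/2$. The density of the sum at the midpoint of $I$ is the above probability divided by $\lambda$. That probability is thus at most $V_a(M\lambda)$, where the terms of $a$ are the numbers $M/M_i$, and uniform variables attain this value.
\end{proof}

\section{Slabs of high-dimensional hypercubes}\label{large}

In a given dimension, the Gaussian bound is not attained. It is natural to replace it by the volume $D_d(w)$ of the centered slab orthogonal to a diagonal of $[0,1]^d$.

\begin{thm}\label{high}
There exists $d_0$ such that, for all $d\geq d_0$ and all $w$ in $]0,1[$, the largest volume of a slab of width $w$ of $[0,1]^d$ is
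$$
\max\{D_d(w),Q(w)\}.
$$
If $D_d(w)>Q(w)$, then it is only attained orthogonally to a diagonal of $[0,1]^d$.
\end{thm}
\begin{proof}
Otherwise there are, for infinitely many $d$, a width $w$ and a maximizer $a$ of $V_a(w)$ over $\mathbb{S}^{d-1}$ such that $V_a(w)>Q(w)$ and $a_1>a_d$. By Theorem \ref{main}, $w_1<w<w_2$. Along a subsequence, $(a,w)$ converges to some $(\bar a,\bar w)$. Since $V_a(w)\geq D_d(w)$, one has $V_{\bar a}(\bar w)\geq G(\bar w)$. By Theorem \ref{main} again, either $\bar a=0$, or $\bar a=a^{\bar w}$ and $\bar w$ is $w_1$ or $w_2$.

If $\bar a=a^{w_1}$ and $\bar w=w_1$, then Lemma \ref{near} eventually applies, and contradicts $V_a(w)>Q(w)$. If $\bar a=a^{w_2}$ and $\bar w=w_2$, then eventually $1/\sqrt2<w<a_1<1$, and Lemma \ref{reflection} gives a strictly larger slab in the same dimension. Hence $a_1$ goes to $0$.

Put $z_i=a_i^2$ and $m(z)=\sinc\sqrt z$, and view the first formula in (\ref{fourier}), with $\phi_a(u)=\prod_im(z_iu^2)$, as a function $V$ of $z_1,\ldots,z_d$. Then
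\begin{equation}\label{schur}
\frac{1}{z_1-z_d}\left(\frac{\partial V}{\partial z_1}-\frac{\partial V}{\partial z_d}\right)=\frac2\pi\int_0^\infty u^3\sin(wu)K(z_1u^2,z_du^2)\prod_{i=2}^{d-1}m(z_iu^2)du,
\end{equation}
where $K(s,t)=(m'(s)m(t)-m(s)m'(t))/(s-t)$. As $m$, $m'$, and $m''$ are bounded on $[0,+\infty[$, the function $K$ is bounded, and it tends to $-1/90$ at the origin. Moreover, $m(z)^2\leq1/(1+z/3)$. Once $z_1\leq1/20$, the product in (\ref{schur}) is therefore at most $(1+u^2/60)^{-9}$ in absolute value. This justifies the differentiation and, by dominated convergence, (\ref{schur}) tends to
$$
-\frac{1}{45\pi}\int_0^\infty u^3\sin(\bar wu)e^{-u^2/6}du=-\frac{3}{10}\bar w(1-\bar w^2)G'(\bar w)<0.
$$
For large $d$, moving a little weight from $z_1$ to $z_d$ thus increases the volume, a contradiction.
\end{proof}

The above argument gives no value for $d_0$. The exact maximum therefore remains undetermined when $4\leq d<d_0$ and $w_1<w<w_2$. In particular, the conjecture of \cite{BDLM} on the largest slabs of $[0,1]^4$ is only confirmed here outside of that interval. It is tempting to expect that the formula in Theorem \ref{high} holds in every dimension. Lemmas \ref{reflection} and \ref{near} do not depend on $d$ being large. The difficulty lies in the sign of (\ref{schur}) when $a$ has a few comparable coordinates, as the oscillating tail of the integral is then no longer negligible.

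\end{document}
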